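# Classification of irreducible weight modules over the Lie algebras of toric differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a simple algebra of twisted differential operators of toric type, regarded as a Lie algebra. Examples are the Weyl algebras, Feigin's algebras $\mathfrak{gl}(\lambda)$ with $\lambda\notin\mathbb Z$, and the bosonic higher spin algebras in dimensions four and five. We classify the irreducible weight $A$-modules with finite-dimensional weight spaces. In rank one they are highest weight modules, lowest weight modules, or modules with weight multiplicity one. In higher rank they are tensor products of modules with weight multiplicity one and a module obtained by parabolic induction from a finite-dimensional Lie algebra.

## 1. Introduction

Fix a lattice $Q$ of rank $n\ge1$. Put $\mathfrak h=\operatorname{Hom}(Q,\mathbb C)$ and $\mathfrak h^*=Q\otimes\mathbb C$, and let $R$ be the algebra of polynomial functions on $\mathfrak h^*$. The differential operators on the torus with character lattice $Q$ form the algebra $\bigoplus_{\alpha\in Q}t^\alpha R$, in which $f\,t^\alpha=t^\alpha f(\cdot+\alpha)$. We study the following subalgebras.

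**Definition 1.1.** Let $\ell_1,\dots,\ell_d$ be affine functions on $\mathfrak h^*$ whose linear parts $\xi_1,\dots,\xi_d$ are nonzero elements of $\operatorname{Hom}(Q,\mathbb Z)$. The associated **algebra of toric differential operators** is
$$A=\bigoplus_{\alpha\in Q}A_\alpha,\qquad A_\alpha=t^\alpha p_\alpha R,\qquad p_\alpha=\prod_{j=1}^d\ \prod_{0\le i<-\xi_j(\alpha)}(\ell_j-i).$$

These associative algebras, also called hypertoric enveloping algebras, were studied by Musson and Van den Bergh [MV]. Let $h_1,\dots,h_n$ be the coordinates on $\mathbb Z^n$. The main examples are the following.

* For $Q=\mathbb Z^n$ and $\ell_j=h_j$ one gets the Weyl algebra. Replacing $Q$ by the vectors with even coordinate sum gives its even part.
* For $Q=\mathbb Z^n$, the functions $h_1,\dots,h_n,\lambda-\sum h_i$ give the algebra $D_\lambda(\mathbb P^n)$ of twisted differential operators on projective space. It is simple if $\lambda\notin\mathbb Z$ or $-n\le\lambda\le-1$. For $n=1$ it is Feigin's $\mathfrak{gl}(\lambda+1)$ [Fe].

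The even part of the second Weyl algebra and $D_{-2}(\mathbb P^3)$ are the bosonic higher spin algebras in dimensions four and five; see [JM].

Throughout, **$A$ is assumed to be simple as an associative algebra, and "module" means a module over the Lie algebra $A$.** There are many more of these than modules over the associative algebra, since they can be tensored and dualized.

Irreducible weight modules with finite-dimensional weight spaces are known for the Virasoro algebra [M1], for operators of order at most one on the circle [LZ], and for vector fields on a torus [BF] or an affine space [GS]. For operators of all orders on the circle, Kac and Radul [KR] determined the highest weight modules. Su [S] gave the full classification for the circle and for tori, which is the case $d=0$. Highest weight modules over $\mathfrak{gl}(\lambda)$ were studied by Shoikhet [Sh]. To our knowledge the classification has remained open for the Weyl algebras, for $\mathfrak{gl}(\lambda)$, and for the other examples above. These algebras do not contain all the vector fields on the torus, so one cannot start by restricting to them.

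We treat all simple $A$ together. For $n=1$, and for uniformly bounded modules in any rank, the answer is an explicit list (Theorems 5.3 and 4.6). For general modules with $n\ge2$, one parameter in the answer is an irreducible weight module over a finite-dimensional Lie algebra (Theorem 5.4). We do not list the modules over those finite-dimensional Lie algebras.

Several ingredients come from earlier work. The use of infinite matrices over a local ring, and the observation after (2.1), are from [KR]. The device of showing that the vectors killed by all sufficiently distant operators form a submodule appears in [LZ, Section 5]. The distinction between injective and locally nilpotent root vectors is due to Fernando [F]. Our finitary modules satisfy a form of the large annihilator condition of [DPS].

Section 2 fixes notation and constructs the modules.

In Section 3 we show that individual matrix units act on every weight module with finite-dimensional weight spaces.

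In Section 4 we study finitary modules and determine the uniformly bounded irreducible modules.

Section 5 completes the classification.

## 2. Basics

A **weight module** is a module on which $\mathfrak h\subset R=A_0$ acts diagonalizably. It is a **Harish-Chandra module** if its weight spaces are finite-dimensional, and **uniformly bounded** if their dimensions are bounded. A **trace** is a linear form $\tau$ on $A$ vanishing on $[A,A]$. It defines a one-dimensional module $\mathbb C_\tau$.

For $u\in R$ we have
$$[u,t^\alpha f]=t^\alpha f\cdot\bigl(u(\cdot+\alpha)-u\bigr).\tag{2.1}$$
If $\alpha\neq0$, every polynomial has the form $u(\cdot+\alpha)-u$. Hence a subspace of $A_\alpha$ stable under $\operatorname{ad}R$ is a right $R$-submodule.

The finitely many cones $\{c\in Q\otimes\mathbb R:\pm\xi_1(c)\ge0,\dots,\pm\xi_d(c)\ge0\}$ will be called **sign cones**. They cover $Q$, and
$$A_\alpha A_\beta=A_{\alpha+\beta}\quad\text{if $\alpha$ and $\beta$ lie in one sign cone.}\tag{2.2}$$

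We use three standard facts.

* *Gordan's lemma.* The lattice points of a rational polyhedral cone form a finitely generated monoid.
* *Dickson's lemma.* A subset of $\mathbb N^k$ has finitely many minimal elements.
* *Motzkin's alternative.* Let $G,G'$ be finite families in $Q$. Either some $\phi\in\operatorname{Hom}(Q,\mathbb Z)$ is positive on $G$ and nonnegative on $G'$, or some nonnegative integral combination of $G$ and $G'$ vanishes and has a positive coefficient on $G$.

### Chambers and matrices

Points of $\mathfrak h^*$ are called **sites**, and **coset** means a coset of $Q$ in $\mathfrak h^*$. For a coset $X$, let $J(X)=\{j:\ell_j(X)\subset\mathbb Z\}$. The signs of the $\ell_j$ with $j\in J(X)$ divide $X$ into finitely many nonempty sets, called **chambers**. Here $0$ counts as positive.

If $\ell_j$ has sign $s_j$ on the chamber $K$, put
$$C_K=\{c\in Q\otimes\mathbb R: s_j\xi_j(c)\ge0\text{ for all }j\in J(X)\}.$$
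Then $K+(C_K\cap Q)\subset K$.

We call $X$ **pointed** if the $\xi_j$ with $j\in J(X)$ span $\mathfrak h$. In that case none of its cones $C_K$ contains a line. Otherwise we call $X$ **ruled**. Then there is $0\neq c\in Q$ with $\pm c\in C_K$ for every chamber $K\subset X$.

Let $(\mathcal O,\mathfrak m)$ be the completion of $R$ at $0$. For $f\in R$ write $f_\mu=f(\mu+\cdot)\in\mathcal O$. For $\mu,\nu\in X$ set $P_{\nu\mu}=(p_{\nu-\mu})_\mu\mathcal O$. This ideal is generated by the product of the $\xi_j$ with $j\in J(X)$ and $\ell_j(\mu)\ge0>\ell_j(\nu)$. The following properties are immediate.

* **(P1)** $P_{\nu\mu}=\mathcal O$ if $\mu,\nu$ lie in one chamber.
* **(P2)** $P_{\nu\kappa}P_{\kappa\mu}\subset P_{\nu\mu}$. Equality holds if no $\ell_j$ with $j\in J(X)$ changes sign twice along $\mu,\kappa,\nu$.
* **(P3)** The product of these ideals along a closed path meeting two chambers lies in $\mathfrak m$.

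Consider the associative algebras of finite matrices
$$\mathfrak g_X=\bigoplus_{\mu,\nu\in X}P_{\nu\mu}e_{\nu\mu},\qquad \mathfrak g=\bigoplus_X\mathfrak g_X .$$
Give $\widehat A_\alpha=\prod_{\mu}P_{\mu+\alpha,\mu}e_{\mu+\alpha,\mu}$ the product of the $\mathfrak m$-adic topologies. The map
$$t^\alpha f\longmapsto\sum_\mu f_\mu\, e_{\mu+\alpha,\mu}\tag{2.3}$$
is an algebra embedding of $A$ in $\bigoplus_\alpha\widehat A_\alpha$. By the Chinese remainder theorem, it identifies $\widehat A_\alpha$ with the completion of $A_\alpha$ along its right $R$-submodules of finite codimension.

Call a module over the Lie algebra $\mathfrak g$ **smooth** if the following holds for each vector $w$ and each $\alpha$. The space $P_{\mu+\alpha,\mu}e_{\mu+\alpha,\mu}$ kills $w$ for all but finitely many $\mu$, and its product with a high power of $\mathfrak m$ kills $w$ for every $\mu$. Formula (2.3) makes a smooth module into an $A$-module.

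### Two families of modules

For a chamber $K$, let $L(K)$ have basis $\{v_\mu:\mu\in K\}$. If $\mu,\nu\in K$, let $fe_{\nu\mu}$ send $v_\mu$ to $f(0)v_\nu$ and kill the other basis vectors. Otherwise let it act as zero. By (P1) and (P3) this is a representation of the associative algebra $\mathfrak g$. It is smooth, and it gives a representation of the associative algebra $A$ with weight multiplicity one.

We write $L(K)^+=L(K)$, and $L(K)^-$ for its restricted dual as a Lie algebra module.

**Lemma 2.1.** *Every cone $C_K$ has nonempty interior.*

*Proof.* Otherwise Motzkin's alternative gives a nontrivial relation $\sum b_js_j\xi_j=0$ with $b_j\ge0$. Then $\sum b_j|\ell_j|$ is constant on $K$, so some $\ell_j$ takes finitely many values on $K$. A nonzero polynomial in $\ell_j$ therefore kills $L(K)$, contrary to the simplicity of $A$. ∎

This is our only use of simplicity.

Let $0\neq\phi\in\operatorname{Hom}(Q,\mathbb Z)$, and put $A^{(k)}=\bigoplus_{\phi(\alpha)=k}A_\alpha$. Given an irreducible Harish-Chandra $A^{(0)}$-module $W$, let $\bigoplus_{k<0}A^{(k)}$ act on it as zero. The induced $A$-module has a unique irreducible quotient $L(\phi,W)$. Every irreducible Harish-Chandra module on whose weights $\operatorname{Re}\phi$ is bounded below has this form, with $W$ its lowest $\phi$-eigenspace. For $n=1$ these are the highest and lowest weight modules.

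We say that $W$ has **finite type** if it is killed by an associative ideal $I\subset A^{(0)}$ of finite codimension. Then $W$ is a module over the finite-dimensional Lie algebra $A^{(0)}/I$.

Part (b) below is the criterion of [KR], in our setting.

**Lemma 2.2.** (a) *If $W$ has finite type, then $L(\phi,W)$ is a Harish-Chandra module.*

(b) *Let $Q=\mathbb Z$, $\phi=\pm\mathrm{id}$ and $\chi\in R^*$. Then $L(\phi,\mathbb C_\chi)$ is a Harish-Chandra module if and only if $\chi([A^{(-1)},a])=0$ for some nonzero $a\in A^{(1)}$.*

*Proof.* By the PBW theorem, $L(\phi,W)$ is a Harish-Chandra module as soon as the annihilator of $W$ in each $A^{(k)}$, $k>0$, has finite codimension.

(a) By (2.2) and the lemmas of Gordan and Dickson, each $A^{(k)}$ is finitely generated over $A^{(0)}$ on either side. Therefore
$$N^{(k)}=\{a\in A^{(k)}: A^{(-i)}aA^{(i-k)}\subset I\ \text{ for }0\le i\le k\}$$
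has finite codimension in $A^{(k)}$. We have $N^{(0)}=I$ and $[A^{(-i)},N^{(k)}]\subset N^{(k-i)}$ for $0\le i\le k$.

We show that $N^{(k)}W=0$ by induction on $k$. For $k>0$, the induction hypothesis shows that this space is killed by all $A^{(-i)}$ with $i>0$. It thus generates a proper submodule, and so it is zero.

(b) The condition says exactly that a nonzero element of $A^{(1)}$ kills $\mathbb C_\chi$. It is therefore necessary.

Conversely, the annihilator in $A^{(k)}$ is an $R$-submodule by (2.1), so it has finite codimension if it is nonzero. For monic $f,g$, the coefficient of degree $\deg f+\deg g-1$ in $[t^af,t^bg]$ is $b\deg f-a\deg g$. Hence nonzero $R$-submodules of $A^{(1)}$ and $A^{(k)}$ have nonzero bracket. Induction on $k$ finishes the proof. ∎

## 3. Matrix units on Harish-Chandra modules

In this section $V$ is an irreducible Harish-Chandra module, with action $\pi$. Give $V$ the discrete topology and $\operatorname{End}V$ the topology of pointwise convergence. Composition of operators is then continuous.

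**Lemma 3.1.** *For $\alpha\neq0$, the action of $A_\alpha$ extends uniquely to a continuous map $\widehat A_\alpha\to\operatorname{End}V$. Write $E_{\nu\mu}(f)$ for the image of $fe_{\nu\mu}$, where $\nu\ne\mu$. Then*
$$[\pi(u),E_{\nu\mu}(f)]=E_{\nu\mu}\bigl((u_\nu-u_\mu)f\bigr)\qquad(u\in R),\tag{3.1}$$
$$[E_{\nu\kappa}(f),E_{\kappa'\mu}(g)]=\delta_{\kappa\kappa'}E_{\nu\mu}(fg)\qquad(\nu\neq\mu).\tag{3.2}$$
*The operator $H_{\nu\mu}(fg):=[E_{\nu\mu}(f),E_{\mu\nu}(g)]$ depends only on $fg$. On each weight space it agrees with an element of $\pi(R)$. Moreover,*
$$[H_{\nu\mu}(q),E_{\rho\sigma}(f)]=(\delta_{\rho\nu}-\delta_{\rho\mu}-\delta_{\sigma\nu}+\delta_{\sigma\mu})E_{\rho\sigma}(qf),\tag{3.3}$$
$$H_{\nu\mu}(q)=H_{\nu\kappa}(q)+H_{\kappa\mu}(q)\qquad(\nu,\kappa,\mu\text{ distinct},\ q\in P_{\nu\kappa}P_{\kappa\mu}P_{\mu\nu}).\tag{3.4}$$

*Proof.* The kernel of $A_\alpha\to\operatorname{Hom}(V_\lambda,V_{\lambda+\alpha})$ has finite codimension and is stable under $\operatorname{ad}R$. By (2.1) it is a right $R$-submodule, so it is open. This gives the extension.

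By continuity, $\pi$ respects each iterated bracket whose entries have nonzero degree or lie in $R$, provided the total degree is nonzero. This proves (3.1) and (3.3), and also (3.2) when its total degree is nonzero.

For $a\in A_\alpha$, $b\in A_{-\alpha}$ and $u\in R$, we have $[au,b]-[a,ub]=[u,ba]=0$. By continuity,
$$[\pi(au),\pi(b)]=[\pi(a),\pi(ub)]\qquad(a\in\widehat A_\alpha,\ b\in\widehat A_{-\alpha},\ u\in\widehat A_0).$$
If the total degree in (3.2) is zero, then $\kappa\ne\kappa'$, and we take $u=e_{\kappa\kappa}$.

Since the ideals $P_{\nu\mu}$ are principal, the same identity shows that $H_{\nu\mu}$ is well defined. It is a limit of elements of $\pi(R)$, so it agrees with one of them on any given weight space. Finally, (3.4) is the Jacobi identity for $E_{\nu\kappa},E_{\kappa\mu},E_{\mu\nu}$. ∎

We call $E_{\nu\mu}(f)$ a **matrix unit** of **degree** $\nu-\mu$. The notation $E_{\nu\mu}w=0$ means that $E_{\nu\mu}(f)w=0$ for all $f$. A subspace of $V$ is a submodule exactly when it is stable under $R$ and all matrix units.

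Fix a common eigenvector $v\ne0$ of $R$, with eigenvalue $\chi_0\in R^*$. By (3.1), $V$ is spanned by products of matrix units applied to $v$.

For a finitely supported function $m:\mathfrak h^*\to\mathbb Z$, let $V(m)$ be the generalized eigenspace of $R$ with eigenvalue $u\mapsto\chi_0(u)+\sum_\mu m(\mu)u(\mu)$. Different functions give different eigenvalues. Let $\delta_\mu$ be the indicator function of $\mu$. By (3.1) and continuity,
$$E_{\nu\mu}(f)V(m)\subset V(m+\delta_\nu-\delta_\mu).$$
Thus $V=\bigoplus_m V(m)$. Put $\Pi=\{m:V(m)\ne0\}$. The weight of $V(m)$ differs from that of $v$ by $\sum m(\mu)\mu$. Hence **only finitely many $m\in\Pi$ have a given value of $\sum m(\mu)\mu$.**

A function $\theta:\mathfrak h^*\to\mathbb R$ assigns to $E_{\nu\mu}(f)$ the **$\theta$-degree** $\theta(\nu)-\theta(\mu)$, and to $V(m)$ the $\theta$-degree $\sum m(\mu)\theta(\mu)$.

**Lemma 3.2.** (a) *Each matrix unit is injective or locally nilpotent.*

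(b) *Suppose no matrix unit of positive $\theta$-degree is injective, and $E_{\nu\mu}v\neq0$ for only finitely many pairs with $\theta(\nu)>\theta(\mu)$. Then the $\theta$-degrees in $V$ are bounded above.*

*Proof.* (a) For a matrix unit $E$, the operator $(\operatorname{ad}E)^3$ kills $\pi(R)$ and all matrix units. So the vectors killed by a power of $E$ form a submodule.

(b) The matrix units of positive $\theta$-degree span a Lie algebra $\mathfrak n$, and $\mathfrak nv$ is finite-dimensional. Choose matrix units $E_1,\dots,E_k$ spanning a complement to the annihilator of $v$ in $\mathfrak n$. The vectors $E_1^{i_1}\cdots E_k^{i_k}v$ span $U(\mathfrak n)v$, which is therefore finite-dimensional by (a). By PBW, $V$ is obtained from this space by applying operators of nonpositive $\theta$-degree. ∎

Call a subset $Z$ of a chamber **quiet** if $E_{\nu\mu}v=0$ for all distinct $\mu,\nu\in Z$.

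**Lemma 3.3.** *Let $\mu,\nu$ be distinct sites of a quiet set. Then $E_{\nu\mu}(1)^k$ is injective on $V(m)$ for $0\le k\le m(\mu)-m(\nu)$. In particular, $\Pi$ is stable under interchanging $m(\mu)$ and $m(\nu)$.*

*Proof.* The operators $E_{\nu\mu}(1)$, $H_{\nu\mu}(1)$, $E_{\mu\nu}(1)$ satisfy the relations of $\mathfrak{sl}_2$ and kill $v$. By (3.3), the middle one acts on $V(m)$ as $m(\nu)-m(\mu)$. The other two are locally nilpotent by Lemma 3.2(a). The assertion follows from the finite-dimensional representation theory of $\mathfrak{sl}_2$. ∎

The next lemma is the basic restriction imposed by finite weight multiplicities.

**Lemma 3.4.** *Let $m\in\Pi$. Let $\mu_1,\dots,\mu_k$ be distinct sites with $m(\mu_i)\neq0$, lying in quiet sets $Z_1,\dots,Z_k$.*

(a) *Let $c_i\in Q$ satisfy $\mu_i+Tc_i\in Z_i$ for all large integers $T$. Let $\gamma$ be a sum, possibly empty, of degrees of injective matrix units. If $\sum m(\mu_i)c_i+\gamma=0$, then every $c_i$ is zero.*

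(b) *Suppose $k\ge2$, and $Z_1,Z_2$ each contain a translate of every finite subset of $Q$. Then $V$ is not uniformly bounded.*

*Proof.* (a) For large $T$, the sites $\mu_i+Tc_i$ with $c_i\ne0$ are distinct and lie outside the support of $m$. Use Lemma 3.3 to move each value $m(\mu_i)$ to $\mu_i+Tc_i$. Then apply the product of the given injective matrix units $T$ times.

This produces $m_T\in\Pi$ with $\sum m_T(\mu)\mu$ independent of $T$. If some $c_i\ne0$, then $m_T(\mu_i+Tc_i)\neq0$ for all large $T$. There would then be infinitely many different $m_T$, which is impossible.

(b) Fix $0\ne c\in Q$ and an integer $T>0$. Choose $\nu_1,\nu_2$ so that the progressions
$$\nu_1+j\,m(\mu_2)c,\qquad \nu_2-j\,m(\mu_1)c\qquad(0\le j\le T)$$
lie in $Z_1$ and $Z_2$ respectively, are disjoint, and miss the support of $m$. Move the two values to the $j$-th terms. This gives $T+1$ different elements of $\Pi$ with the same weight. ∎

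We next show that most matrix units kill a given vector. Fix a Euclidean norm on $\mathfrak h^*$.

**Lemma 3.5.** *For each $w\in V$ there are finitely many cosets and a closed ball $B$ with the following property. If $E_{\nu\mu}w\ne0$, then $\mu,\nu$ lie in one of these cosets and the segment $[\mu,\nu]$ meets $B$.*

*Proof.* By (3.2) and (P2), we have $E_{\nu\mu}w=0$ whenever there is a path $\mu=\kappa_0,\kappa_1,\dots,\kappa_r=\nu$ in a coset $X$ such that
$$E_{\kappa_{i+1}\kappa_i}w=0\text{ for all }i,\quad\text{and each $\ell_j$, $j\in J(X)$, changes sign at most once.}\tag{3.5}$$

Choose a finite set $S\subset Q\setminus\{0\}$ containing monoid generators for the lattice points of each sign cone. By continuity, the set $F$ of sites $\kappa$ with $E_{\kappa+s,\kappa}w\neq0$ for some $s\in S$ is finite.

Write $\nu-\mu=\sum k_ss$ with $k_s\in\mathbb N$, using elements of $S$ from one sign cone. Follow the points $\mu+\sum\lfloor yk_s\rfloor s$ as $y$ runs from $0$ to $1$, making simultaneous jumps one at a time. This path has steps in $S$, and each $\ell_j$ with $j\in J(X)$ is monotone along it. It stays within distance $D=\sum_{s\in S}|s|$ of $[\mu,\nu]$.

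If this path misses $F$, it satisfies (3.5). So we may take the cosets meeting $F$, and any closed ball containing the closed $D$-neighborhood of $F$. ∎

Call $V$ **finitary** if for each $w\in V$ there is a finite set $\Sigma$ such that $E_{\nu\mu}w=0$ for all distinct $\mu,\nu\notin\Sigma$.

**Theorem 3.6.** *If $V$ is not finitary, then $n=1$, $V$ is a highest or lowest weight module, and $V$ is not uniformly bounded.*

*Proof.* *Case 1: $n\ge2$.* Let $w\in V$, and take the cosets and the ball $B$ from Lemma 3.5. Seen from a distant site, $B$ subtends an arbitrarily small angle. By Lemma 2.1, the following therefore holds for all but finitely many sites $\mu$ in these cosets. If $K$ is the chamber of $\mu$, there is a nonempty open set of $c\in C_K$ for which the ray $\mu+\mathbb R_{\ge0}c$ misses $B$.

Let $\mu,\nu$ be two such sites in one coset. Choose corresponding directions $c,c'\in Q$ that are linearly independent. For large $T$, all three segments of the path
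$$\mu,\quad \mu+Tc,\quad \nu+Tc',\quad \nu$$
miss $B$. The first and last steps stay within a chamber, so the path satisfies (3.5). Thus $V$ is finitary.

*Case 2: $n=1$.* Identify $Q$ with $\mathbb Z$ and apply Lemma 3.5 to $v$. The matrix units of all other cosets act as zero on $V$, since they kill $v$ and matrix units from different cosets commute.

Enlarge $B$ so that each remaining coset consists of a left half-line, a nonempty finite interval inside $B$, and a right half-line, with each half-line contained in a chamber. These half-lines are quiet.

Let $V_\uparrow$ consist of the vectors killed by all $E_{\nu\mu}$ with $\nu-\mu>0$ and $\mu,\nu$ outside some finite set. Define $V_\downarrow$ in the same way with $\nu-\mu<0$. Both are submodules by (3.1) and (3.2). Since $V$ is not finitary, one of them is zero. The two possibilities are symmetric, so suppose $V_\uparrow=0$.

Let $0\neq w\in V(m)$. Since $w\notin V_\uparrow$, Lemma 3.5 for $w$ gives a site $\mu$ on a left half-line and a site $\nu$ on a right half-line, both outside the support of $m$, with $E_{\nu\mu}w\ne0$. Hence $m+\delta_\nu-\delta_\mu\in\Pi$. By Lemma 3.4(b), $V$ is not uniformly bounded.

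Now apply Lemma 3.4(a) to $m+\delta_\nu-\delta_\mu$, moving $\nu$ to the right. It shows that $m\ge0$ on the right half-lines and $m\le0$ on the left half-lines. It also shows that no matrix unit of negative degree is injective.

As $m\in\Pi$ was arbitrary, a matrix unit of negative degree that does not kill $v$ has both sites in one of the finite intervals. By Lemma 3.2(b) the weights of $V$ are bounded below. So $V$ is a lowest weight module. ∎

## 4. Finitary modules and uniformly bounded modules

**Lemma 4.1.** *Let $V$ be a finitary irreducible Harish-Chandra module. The matrix units extend to a smooth irreducible representation of $\mathfrak g$. The resulting action of $A$ differs from $\pi$ by a trace.*

*Proof.* For $q\in\mathcal O$ and $w\in V$, put
$$E_{\mu\mu}(q)w=H_{\mu\kappa}(q)w,$$
where $\kappa$ is a sufficiently distant site in the chamber of $\mu$. For two such sites we have $H_{\kappa\kappa'}(q)w=0$. So by (3.4) the choice of $\kappa$ does not matter.

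These operators commute with one another and with $\pi(R)$, by Lemma 3.1. They have the required brackets with matrix units, by (3.3). For $q\in P_{\nu\mu}P_{\mu\nu}$, choose distinct distant sites $\kappa,\kappa'$ in the chambers of $\nu,\mu$. Then (3.4) gives
$$H_{\nu\mu}(q)w=\bigl(H_{\nu\kappa}(q)+H_{\kappa\kappa'}(q)+H_{\kappa'\mu}(q)\bigr)w=\bigl(E_{\nu\nu}(q)-E_{\mu\mu}(q)\bigr)w .$$
We have thus defined a representation of $\mathfrak g$. It is smooth by continuity and because $V$ is finitary.

Let $\pi'$ be the corresponding action of $A$. It agrees with $\pi$ on $A_\alpha$ for $\alpha\ne0$. For $u\in R$, the operator $\pi(u)-\pi'(u)$ commutes with $\pi(R)$ and all matrix units. It has an eigenvector in each nonzero weight space, so it is a scalar. Both $\pi$ and $\pi'$ are representations, hence $\pi-\pi'$ is a trace. Irreducibility over $\mathfrak g$ follows. ∎

Through Lemma 4.5, let $V$ be finitary and twisted so that this trace is zero. Keep $v$ and $\Pi$ from Section 3. Fix a finite set $\Sigma$ such that $E_{\nu\mu}v=0$ for $\mu,\nu\notin\Sigma$. This also holds for $\mu=\nu$, so $E_{\mu\mu}(1)$ acts on $V(m)$ as $m(\mu)$ whenever $\mu\notin\Sigma$. For each chamber $K$, the set $K\setminus\Sigma$ is quiet.

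A pair $(K,\epsilon)$, with $\epsilon=\pm1$, is a **charge** of $V$ if $\epsilon\, m(\mu)>0$ for some $m\in\Pi$ and $\mu\in K\setminus\Sigma$. By Lemma 3.3, such an $m$ then exists for each $\mu\in K\setminus\Sigma$. A chamber is **active** if it occurs in a charge. If $X$ misses $\Sigma$, then $\mathfrak g_X$ acts as zero. Hence there are finitely many charges.

Statements about charges will be proved for $\epsilon=+1$. The other case is obtained by interchanging rows and columns.

**Lemma 4.2.** *If the chamber of $\kappa$ is not active, the associative ideal of $\mathfrak g$ generated by $e_{\kappa\kappa}$ kills $V$.*

*Proof.* Let $\rho\notin\Sigma$ lie in the chamber of $\kappa$. Then $m(\rho)=0$ on $\Pi$, so every matrix unit involving $\rho$ is zero. For $\rho\neq\kappa,\mu$ and $\kappa\ne\mu$ we get
$$E_{\kappa\mu}(f)=[E_{\kappa\rho}(1),E_{\rho\mu}(f)]=0.$$
Similarly $E_{\mu\kappa}=0$, and $E_{\kappa\kappa}=0$ by its definition. The ideal is spanned by the corresponding matrices and their brackets. ∎

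**Lemma 4.3.** *Let $F$ be a finite set of sites outside $\Sigma$. Let $\theta$ take the values $\pm1$ on $F$ and $0$ elsewhere. Assume that different sites of $F$ with the same value of $\theta$ lie in different chambers, and that the $\theta$-degrees in $V$ are bounded above. Then the component $V^{\mathrm{top}}$ of largest $\theta$-degree is killed by*
$$\mathfrak r=\sum_{\mu\in F}\mathfrak m\,e_{\mu\mu}+\sum_{\substack{\mu\ne\nu\in F,\ \nu-\mu\in Q\\ \theta(\mu)=\theta(\nu)}}P_{\nu\mu}e_{\nu\mu}.$$

*Proof.* By PBW, $V^{\mathrm{top}}$ is irreducible over the part of $\mathfrak g$ of $\theta$-degree zero. The space $\mathfrak r$ is an ideal of that part. So it suffices to prove that each vector of $V$ is killed by all sufficiently long products of operators from $\mathfrak r$.

A path with $|F|$ steps in $F$ repeats a site. By (P2) and (P3), the associative power $\mathfrak r^{|F|}$ therefore lies in $\mathfrak m\mathfrak g$. Consequently
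$$(\operatorname{ad}\mathfrak r)^{2N|F|}\mathfrak g\subset\mathfrak m^N\mathfrak g.$$

Since $\mathfrak rv=0$, an element of $\mathfrak r$ acts on $x_1\cdots x_kv$, where $x_i\in\mathfrak g$, by taking brackets with the factors. After $2N|F|k$ applications, every term has a factor in $\mathfrak m^N\mathfrak g$. All sites that occur lie in a finite set independent of $N$. Hence all intermediate vectors lie in a fixed finite sum of weight spaces. By smoothness every term vanishes when $N$ is large. ∎

The main point of this section is that all charges can be realized at once.

**Lemma 4.4.** *Let $(K_1,\epsilon_1),\dots,(K_k,\epsilon_k)$ be the charges of $V$. Choose distinct sites $\mu_i\in K_i\setminus\Sigma$. Then some $m\in\Pi$ satisfies $\epsilon_i\,m(\mu_i)>0$ for all $i$.*

*Proof.* **Claim.** *If $(K,+1)$ is a charge and $w\neq0$, then for infinitely many $\mu\in K$ there is $\kappa\neq\mu$ with $E_{\mu\kappa}w\ne0$.*

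The vectors for which this conclusion fails form a $\mathfrak g$-submodule. If it contained $v$, then for some $\mu\in K\setminus\Sigma$ all $E_{\mu\kappa}$ with $\kappa\ne\mu$ would kill $v$. By PBW we would have $m(\mu)\le0$ on $\Pi$, contrary to the hypothesis. So the submodule is zero, and the Claim follows.

Call $i$ *free* if, for some $\sigma\in\Sigma$, there is an injective matrix unit $E_{\mu_i\sigma}(f)$ when $\epsilon_i=1$, or $E_{\sigma\mu_i}(f)$ when $\epsilon_i=-1$. If $i$ is not free, Lemma 3.2(b) shows that $\epsilon_im(\mu_i)$ is bounded above on $\Pi$.

Let $F$ consist of the $\mu_i$ with $i$ not free. Put $\theta(\mu_i)=\epsilon_i$ on $F$ and $\theta=0$ elsewhere. Lemma 4.3 applies. Choose $0\ne w\in V(m)\subset V^{\mathrm{top}}$. We show that $\epsilon_im(\mu_i)>0$ for $\mu_i\in F$.

Suppose that $\epsilon_i=1$ and $m(\mu_i)\le0$. By the Claim there is $\mu\in K_i$, outside $\Sigma$, $F$ and the support of $m$, such that
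$$w'=E_{\mu\kappa}(f)w\neq0$$
for some $\kappa\neq\mu$ and some $f$. Put $m'=m+\delta_\mu-\delta_\kappa$, so that $w'\in V(m')$.

*Case 1: $\kappa=\mu_i$.* Then $m'(\mu_i)<0$ and $m'(\mu)=1$. Take $0\ne c\in C_{K_i}\cap Q$. The directions $c$ at $\mu_i$ and $|m'(\mu_i)|c$ at $\mu$ contradict Lemma 3.4(a).

*Case 2: $\kappa\ne\mu_i$.* Since $m'(\mu)>m'(\mu_i)$, Lemma 3.3 gives $E_{\mu_i\mu}(1)w'\neq0$. Also $E_{\mu_i\mu}(1)w=0$, because $w\in V^{\mathrm{top}}$. By (3.2), $E_{\mu_i\kappa}(f)w\ne0$. But this operator either has positive $\theta$-degree or comes from $\mathfrak r$. In both cases it kills $V^{\mathrm{top}}$, a contradiction.

It remains to treat the free indices. For these we apply high powers of the corresponding injective matrix units. This does not change $m$ on $F$. ∎

**Lemma 4.5.** *Let $X$ be a coset with $\mathfrak g_XV\ne0$. Suppose no $m\in\Pi$ is nonzero at two sites of $X\setminus\Sigma$. Then*
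$$V\cong L(K)^{\pm}\otimes V'$$
*for a chamber $K\subset X$ and a finitary irreducible Harish-Chandra module $V'$ with $\mathfrak g_XV'=0$.*

*Proof.* By Lemmas 4.2 and 4.4, $X$ carries exactly one charge, say $(K,+1)$. Fix $\mu\in K\setminus\Sigma$. By Lemma 3.3, a value $m(\mu)\ge2$ could be divided between two sites. Hence $V=V^0\oplus V^1$, where $V^i$ is the $i$-eigenspace of $E_{\mu\mu}(1)$.

Let $0\ne w\in V^1$. We claim that, for $\rho,\sigma\in X$,
$$E_{\rho\sigma}w=0\quad(\sigma\neq\mu),\qquad E_{\mu\mu}(f)w=f(0)w.\tag{4.1}$$
The second formula is Lemma 4.3 with $F=\{\mu\}$. The first is clear for $\rho=\mu$, and follows from Lemma 4.2 for $\rho\notin K$.

For $\rho\in K\setminus\{\mu\}$, take a distant site $\kappa\in K$. By hypothesis, every matrix unit involving $\kappa$ but not $\mu$ kills $V^1$. On $w$, the operator $E_{\rho\sigma}(f)$ is a bracket of two such matrix units. This proves (4.1).

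The matrices occurring in (4.1) span a subalgebra of $\mathfrak g_X$. A complement is spanned by matrices lowering the eigenvalue of $E_{\mu\mu}(1)$. So the module induced from the character (4.1) has a unique irreducible quotient. This quotient is $L(K)$, since $v_\mu$ satisfies (4.1).

Every proper submodule of $U(\mathfrak g_X)w$ lies in $V^0$. The sum of all $\mathfrak g_X$-submodules contained in $V^0$ is stable under $\mathfrak g$, so it is zero. Thus $U(\mathfrak g_X)w\cong L(K)$.

The other summands of $\mathfrak g$ commute with $\mathfrak g_X$, and $\operatorname{End}_{\mathfrak g_X}L(K)=\mathbb C$. Therefore $V\cong L(K)\otimes V'$ with $V'=\operatorname{Hom}_{\mathfrak g_X}(L(K),V)$. The stated properties of $V'$ follow from those of $V$ by considering $v_\mu\otimes V'$. ∎

**Theorem 4.6.** *The irreducible uniformly bounded weight modules over $A$ are the modules $\mathbb C_\tau$ and $\mathbb C_\tau\otimes L(K)^\pm$, where $\tau$ is a trace and $K$ is a chamber.*

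*Proof.* These modules are irreducible. Indeed, a submodule of $L(K)^\pm$ is stable under the matrices $e_{\nu\mu}$ with $\nu\neq\mu$ in $K$, since their actions are limits of operators from $A$.

Conversely, let $V$ be irreducible and uniformly bounded. By Theorem 3.6 it is finitary, and we twist it as in Lemma 4.1. By Lemmas 2.1 and 3.4(b), no $m\in\Pi$ is nonzero at two sites outside $\Sigma$. So by Lemma 4.4 there is at most one charge.

If there is no charge, $V$ is trivial by Lemma 4.2. If there is one, Lemma 4.5 applies, and $V'$ is trivial by Lemma 4.2. ∎

## 5. Classification of irreducible Harish-Chandra modules

In the next two lemmas $V$ is finitary and normalized as in Section 4.

**Lemma 5.1.** *If every active chamber lies in a pointed coset, then $V\cong L(\phi,W)$ with $W$ of finite type.*

*Proof.* If there are no charges, $V$ is trivial and the statement is clear. Otherwise let $(K_i,\epsilon_i)$ be the charges, and take $\mu_i$ and $m$ from Lemma 4.4.

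If $E_{\nu\mu}v\ne0$ with $\nu\ne\mu$, then $\delta_\nu-\delta_\mu\in\Pi$. Hence one of the following holds:
$$\mu,\nu\in\Sigma;\qquad \mu\in\Sigma,\ \nu\in K_i,\ \epsilon_i=1;\qquad \nu\in\Sigma,\ \mu\in K_i,\ \epsilon_i=-1.\tag{5.1}$$
Let $\Gamma$ be the set of degrees of injective matrix units.

**Claim 1.** *Some $\phi\in\operatorname{Hom}(Q,\mathbb Z)$ is nonnegative on $\Gamma$ and positive on every $\epsilon_iC_{K_i}\setminus\{0\}$.*

On a chamber $K\subset X$, the relation $\nu-\nu'\in C_K$ is the product order on the vectors $(|\ell_j(\nu)|)_{j\in J(X)}$. By (5.1) and Dickson's lemma, there is a finite subset $\Gamma_0\subset\Gamma$ with
$$\Gamma\subset\Gamma_0+\sum_i\epsilon_iC_{K_i}.$$

Apply Motzkin's alternative with $G'=\Gamma_0$ and with $G$ a family of nonzero lattice generators of the cones $\epsilon_iC_{K_i}$. If $\phi$ does not exist, we obtain
$$\sum\epsilon_ic_i+\gamma=0,$$
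where $c_i\in C_{K_i}\cap Q$ and $\gamma$ is a sum of elements of $\Gamma_0$. Some $c_i$ is nonzero, because the cones contain no lines. After multiplication by $\prod|m(\mu_i)|$, this relation contradicts Lemma 3.4(a). Claim 1 follows.

For each real number $r$, only finitely many sites $\nu\in K_i$ satisfy $\epsilon_i\operatorname{Re}\phi(\nu)\le r$. By (5.1), Lemma 3.2(b) therefore applies with $\theta=-\operatorname{Re}\phi$. Hence $V\cong L(\phi,W)$, where $W$ is the lowest $\phi$-eigenspace.

**Claim 2.** *$W$ has finite type.*

Call the intersection of a coset with a level set of $\phi$ a *slice*. The part $\mathfrak g^{(0)}$ of $\mathfrak g$ of $\phi$-degree zero is a direct sum of ideals indexed by slices.

Fix $0\ne w\in W$, so that $W=U(\mathfrak g^{(0)})w$. Since $V$ is finitary, all but finitely many of these ideals kill $w$, and hence kill $W$. Let $Y$ be the set of sites that lie both in one of the remaining slices and in an active chamber. It is finite by Claim 1.

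Let $\mathcal I$ be the associative ideal of $\mathfrak g^{(0)}$ generated by $\mathfrak m^N\mathfrak g^{(0)}$ and all $e_{\kappa\kappa}$ with $\kappa\notin Y$. It has finite codimension. For large $N$ it kills $w$, by Lemma 4.2 and smoothness. Hence it kills $W$.

Put $e=\sum_{\kappa\in Y}e_{\kappa\kappa}$. Using (2.3), the formula $a\mapsto eae+\mathcal I$ defines a homomorphism of associative algebras $A^{(0)}\to\mathfrak g^{(0)}/\mathcal I$. The action on $W$ factors through it. This proves Claim 2 and the lemma. ∎

Say that $A$ has **product type** if $Q\otimes\mathbb Q$ has a basis such that each $\xi_j$ vanishes on all but one basis vector. This includes the case $n=1$, the Weyl algebras and their even parts.

**Lemma 5.2.** *If a ruled coset $X$ contains an active chamber, then $V\cong L(K)^\pm\otimes V'$ as in Lemma 4.5. If $A$ has product type, then $V'$ is trivial.*

*Proof.* Choose $0\ne c\in Q$ with $\pm c\in C_K$ for all chambers $K\subset X$. Suppose some $m\in\Pi$ were nonzero at distinct sites $\mu_1,\mu_2\in X\setminus\Sigma$. The directions $m(\mu_2)c$ and $-m(\mu_1)c$ would contradict Lemma 3.4(a). So Lemma 4.5 applies.

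If $A$ has product type, we can take $c$ proportional to a basis vector. By Lemma 2.1, every chamber cone then contains $c$ or $-c$.

Suppose there were charges $(K_1,\epsilon_1)\neq(K_2,\epsilon_2)$ with $K_1\subset X$. Take $m$ from Lemma 4.4, and choose the sign of $c$ so that $c\in C_{K_2}$. The directions
$$c_1=-\epsilon_1m(\mu_2)c,\qquad c_2=|m(\mu_1)|c$$
again contradict Lemma 3.4(a). So there is only one charge, and $V'$ is trivial by Lemma 4.2. ∎

We can now give the main results.

**Theorem 5.3.** *Let $n=1$. The irreducible Harish-Chandra modules over $A$ are:*

1. *the highest and lowest weight modules satisfying the condition of Lemma 2.2(b);*
2. *the modules $\mathbb C_\tau\otimes L(X)^\pm$, where $\tau$ is a trace and $X$ is a coset with $J(X)=\emptyset$.*

*Proof.* A module that is not finitary is of the first kind, by Theorem 3.6. For a finitary module, apply Lemma 4.1 and then Lemma 5.1 or Lemma 5.2. The converse follows from Lemma 2.2(b) and Theorem 4.6. ∎

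**Theorem 5.4.** *Let $n\ge2$. Every irreducible Harish-Chandra module over $A$ is isomorphic to a tensor product*
$$\mathbb C_\tau\otimes L(K_1)^{\epsilon_1}\otimes\cdots\otimes L(K_k)^{\epsilon_k}\otimes L(\phi,W).\tag{5.2}$$
*Here $\tau$ is a trace, $k\ge0$, $\epsilon_i=\pm$, the $K_i$ are chambers in distinct ruled cosets, and $W$ has finite type and may be trivial.*

*Conversely, every such tensor product is irreducible. It is a Harish-Chandra module exactly when the addition map on the product of the weight sets of its factors has finite fibers.*

*Proof.* By Theorem 3.6 an irreducible Harish-Chandra module is finitary, so only finitely many cosets act nontrivially on it. Twist it as in Lemma 4.1 and remove the ruled cosets one at a time by Lemma 5.2. Lemma 5.1 applies to the remaining factor. This gives (5.2).

For the converse, $L(\phi,W)$ is a Harish-Chandra module by Lemma 2.2(a). We first check that the matrix units of ruled cosets act on it as zero.

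Otherwise Lemma 5.2 gives a tensor factor $L(K)^\pm$ with $K+\mathbb Zc=K$ for some $c\neq0$. Since $\operatorname{Re}\phi$ is bounded below on the weights, $\phi(c)=0$. The space $W$ is the tensor product of the lowest $\phi$-eigenspaces of the factors. Hence $E_{\mu+c,\mu}W\ne0$ for infinitely many $\mu$. On the other hand, $W$ is killed by the $R$-submodule $I\cap A_c$, which has finite codimension in $A_c$. Its closure contains $P_{\mu+c,\mu}e_{\mu+c,\mu}$ for all but finitely many $\mu$. This is a contradiction.

The limits defining matrix units also exist on the tensor product (5.2), where they act by the Leibniz rule and preserve every submodule. Those belonging to the coset of $K_i$ act only on the factor $L(K_i)^{\epsilon_i}$. On that factor they generate the algebra of all finite matrices. A submodule of (5.2) therefore has the form
$$\mathbb C_\tau\otimes\bigotimes_i L(K_i)^{\epsilon_i}\otimes M,$$
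where $M$ is a submodule of $L(\phi,W)$. This proves irreducibility.

The last assertion holds because each factor is a Harish-Chandra module. ∎

Lemmas 5.1 and 5.2 give a shorter list for algebras of product type.

**Corollary 5.5.** *Let $n\ge2$ and let $A$ have product type. The irreducible Harish-Chandra modules over $A$ are exactly the modules $\mathbb C_\tau\otimes L(K)^\pm$ and the modules $\mathbb C_\tau\otimes L(\phi,W)$ with $W$ of finite type. For the Weyl algebra one has $\tau=0$, since $[A,A]=A$.*

**Remark 5.6.** (a) Infinite-dimensional modules $W$ do occur. For the Weyl algebra and $\phi=\sum h_i$, the action on linear polynomials maps $A^{(0)}$ onto $\mathfrak{gl}_n$. So every irreducible Harish-Chandra $\mathfrak{gl}_n$-module is a possible $W$. These modules were classified in [F, M2].

(b) Products (5.2) with two nontrivial factors also occur. Take $D_\lambda(\mathbb P^2)$ with $\lambda\notin\mathbb Z$, so that $\ell_1+\ell_2+\ell_3=\lambda$. Let $K$ be the chamber $\ell_1\ge0$ in a coset with $J=\{1\}$. Let $K'$ be the chamber $\ell_2,\ell_3<0$ in the coset with $J=\{2,3\}$. Then $L(K')=L(\xi_1,W)$ with $W$ one-dimensional and of finite type. The function $\operatorname{Re}\ell_1$ is bounded below on both chambers and has finite level sets on $K'$. Hence $L(K)\otimes L(K')$ is an irreducible Harish-Chandra module.
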